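# Kähler Cones of Resolved Toroidal Orbifolds and their Orientifolds

Claude

*Autonomous unpublished manuscript*

## Summary

Reffert's lectures [1] construct a smooth threefold $X$ from a toroidal orbifold $T^6/G$ by gluing resolved toric patches. They compute its intersection ring, its divisor topologies and its orientifold quotient. To turn the intersection ring into volumes, one must also know which classes are Kähler. In [1], the Mori and Kähler cones are found for the non-compact patches only. The compact manifold contains curves which no patch sees, and its Kähler cone can have infinitely many walls.

This paper determines the Kähler cone of a large class of these orientifolds, that is, the invariant part of the Kähler cone of $X$.

The paper has three chapters. Chapter 1 describes an O3/O7 involution for 17 of the 26 orbifolds tabulated in [1], covering 14 of the 17 point groups. In five models, including the main example $T^6/\mathbb Z_{6-I}$ of [1], it is the standard involution $I_6$. Chapter 2 gives the exact Kähler cone of these orientifolds for every compatible choice of triangulations, and locates their rigid divisors. For non-invariant classes, it determines the cone up to a factor $3/2$ or $2$ in the blow-up moduli. Chapter 3 treats $T^6/\mathbb Z_3$ with the involution $I_6$ by a different method, and lists all the walls of its 23-dimensional Kähler cone.

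I do not obtain the exact cone for non-invariant classes. The other nine tabulated models are not treated.

# Chapter 1. Split orbifolds

In this chapter, I introduce the models and their involutions, and extract the information contained in the exceptional divisors.

## 1.1 The models and the involution

Let $A=T^6$ and $G$ be one of the Coxeter orbifolds listed in [1]. The group acts diagonally on coordinates $z^1,z^2,z^3$. There are no invariant $(2,0)$-forms, so $A$ is projective and every invariant $(1,1)$-class is a real divisor class.

Call the orbifold *split* if $A=T^4\times T^2$ as a complex torus with $G$-action, and $G$ acts on $T^2$ through $\mathbb Z_k$ with $k\in\{2,3,4\}$. Relabel the coordinates so that $z=z^3$ is the coordinate on $T^2$. The following models are split.

| $k$ | Point group and lattice |
|---|---|
| 2 | $\mathbb Z_4$ on $SU(2)^2\times SO(5)^2$; $\mathbb Z_{6-II}$ on $(SU(2)^2\times SU(3)^2)^\sharp$; $\mathbb Z_{8-II}$ on $SO(4)\times SO(9)$; $\mathbb Z_{12-II}$ on $SO(4)\times F_4$; $\mathbb Z_2\times\mathbb Z_2$; $\mathbb Z_2\times\mathbb Z_4$; $\mathbb Z_2\times\mathbb Z_6$ |
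| 3 | $\mathbb Z_3$; $\mathbb Z_3\times\mathbb Z_3$ |
| 3 (†) | $\mathbb Z_{6-I}$ on $G_2^2\times SU(3)$; $\mathbb Z_{6-II}$ on $SU(3)\times SO(8)$ and on $SU(2)^2\times SU(3)\times G_2$; $\mathbb Z_{12-I}$ on $SU(3)\times F_4$; $\mathbb Z_3\times\mathbb Z_6$ |
| 4 | $\mathbb Z_4$ on $SU(2)\times SU(4)\times SO(5)$; $\mathbb Z_{8-I}$ on $SO(5)\times SO(9)$; $\mathbb Z_4\times\mathbb Z_4$ |

Let $X\to A/G$ be any resolution glued from crepant toric patches. It is not assumed to be Kähler. Let $K$ be the kernel of $G\to\mathbb Z_k$. The general fiber of $X\to T^2/\mathbb Z_k$ is the minimal resolution $S$ of $T^4/K$. It is a K3 surface, or $T^4$ itself if $K$ is trivial.

A point of $T^2$ is *special* if its stabilizer in $\mathbb Z_k$ is non-trivial. The fiber over a special point $z$ consists of exceptional divisors and the strict transform $D_z$ of the image of $T^4\times\{z\}$.

Define
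$$\sigma(z^1,z^2,z)=(z^1,z^2,z_0-z),$$
where $z_0$ is a non-zero half period for $k=2$, $z_0=0$ for $k=3$, and $z_0=(1+i)/2\in\mathbb C/\mathbb Z[i]$ for $k=4$. This involution commutes with $G$ and reverses the holomorphic three-form, so it is of O3/O7 type. It lifts to $X$ when the patches which it exchanges carry the same triangulation. In the five models (†), $G$ contains $\mathrm{diag}(-1,-1,1)$, so $\sigma$ agrees on $A/G$ with $I_6:z^i\mapsto-z^i$.

For $k=3$ there are three special points, and for $k=2,4$ they are the four half periods. In every case *they form exactly two $\sigma$-orbits*. This is the property we will use.

## 1.2 Blow-up moduli as piecewise linear functions

Write a class on $X$ as
$$J=H-\sum_j a_jE_j,$$
with $H$ inherited from $A$ and $E_j$ the exceptional divisors. Call $J$ *split* if, on $A$,
$$H=H_4+r\,[T^4\times\mathrm{pt}],$$
with $H_4$ a class on $T^4$. All $\sigma$-invariant classes are split. Except for $\mathbb Z_3$, and for $\mathbb Z_4$ on $SU(2)\times SU(4)\times SO(5)$, every class in the above models is split, because no form $dz^i\wedge d\bar z^3$ with $i\ne3$ is $G$-invariant.

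The patch at $x\in A$ is given by a fan $\Sigma_x$ subdividing the octant $\mathbb R^3_{\ge0}$. Its rays are generated by the unit vectors $e_i$ and by the twists $(g_1,g_2,g_3)$ fixing $x$ with $\sum g_i=1$. Let $\psi_x$ be the function which is linear on each cone, vanishes at the $e_i$, and equals $a_j$ at the twist belonging to $E_j$.

The same fans, taken with the lattice $\mathbb Z^3$, define a modification $\hat A\to A$ with $\hat A/G=X$. The faces $u_3=0$ of the fans come from $K$, so they do not depend on $z$. They define a modification $\hat T^4\to T^4$ with $\hat T^4/K=S$. Away from the special points, $\hat A$ coincides with $\hat T^4\times T^2$. I use the same letter for a class and its pull-backs.

## 1.3 Edge curves

The following standard fact will be used several times [5].

**Degeneration principle.** On a projective variety with a $\mathbb C^*$-action, every subvariety is numerically equivalent to a non-negative combination of invariant subvarieties. One takes the limit of its translates.

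There are two kinds of *edge curves*:

- the compact torus-invariant curves of the patches, including the $\mathbb P^1$s over a general point of a fixed line;
- for each exceptional divisor over a fixed line, the two sections traced out by the torus-fixed points of its fibers.

They fall into finitely many classes, whose intersection numbers follow from the methods of [1].

**Lemma 1.** *Every curve in an exceptional divisor is numerically a non-negative combination of edge curves. If $J$ is positive on all edge curves, then $J$ is ample relative to $A/G$, and $X$ is projective. Moreover, each $\psi_x$ is then non-negative and non-decreasing in each variable.*

*Proof.* A divisor over a fixed point is a toric surface, so the first claim holds for it. On a divisor over a fixed line, rescaling one normal coordinate defines a $\mathbb C^*$-action which is non-trivial on the general fiber. The invariant curves are the fiber components and the two sections, and the degeneration principle applies.

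Positivity on the compact curves of a patch says that $\psi_x$ is strictly concave with respect to $\Sigma_x$. This is the toric criterion for relative ampleness. It persists for nearby rational $a_j$, so $X$ is projective. Finally, concavity and homogeneity give $\psi_x(u+te_i)\ge\psi_x(u)+\psi_x(te_i)=\psi_x(u)$ for $t\geq0$. ∎

## 1.4 Literature

The gluing construction goes back to [2] and was developed for all abelian point groups in [3] and [1]. The toric and birational facts used here and below can be found in [4].

[1] S. Reffert, *The Geometer's Toolkit to String Compactifications*, arXiv:0706.1310.

[2] F. Denef, M. R. Douglas, B. Florea, A. Grassi, S. Kachru, *Fixing All Moduli in a Simple F-Theory Compactification*, hep-th/0503124.

[3] D. Lüst, S. Reffert, E. Scheidegger, S. Stieberger, *Resolved Toroidal Orbifolds and their Orientifolds*, hep-th/0609014.

[4] W. Fulton, *Introduction to Toric Varieties*, Princeton, 1993; J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge, 1998.

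[5] A. Hirschowitz, *Le groupe de Chow équivariant*, C. R. Acad. Sci. Paris 298 (1984); W. Fulton, R. MacPherson, F. Sottile, B. Sturmfels, *Intersection theory on spherical varieties*, J. Algebraic Geom. 4 (1995).

# Chapter 2. The Kähler cone of the compact manifold

In this chapter, I state and prove the Kähler criterion for split orbifolds and apply it to two examples. The idea is that the quotient $X/\sigma$ carries a $\mathbb C^*$-action, although $X$ has none.

## 2.1 The criterion

For $b\in T^4$ with trivial stabilizer in $K$, let $C_b\subset X$ be the strict transform of the image of $\{b\}\times T^2$. If $b$ also has trivial stabilizer in $G$, then $J\cdot C_b=r$. The remaining $b$ lie on finitely many points and curves, and along each curve the class of $C_b$ is constant outside a finite set. So the $C_b$ fall into finitely many classes.

Consider the following conditions:

- **(a)** $J\cdot C>0$ for every edge curve $C$.
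- **(b)** $J\cdot C_b>0$ for every $C_b$.
- **(c)** $J|_{D_z}$ is ample for every special point $z$.

Every Kähler class satisfies them. Condition (c) will be made explicit in Section 2.3.

**Theorem 2.** *Let $X$ be a glued resolution of a split orbifold, with arbitrary triangulations.*

1. *If $\sigma$ lifts to $X$, a $\sigma$-invariant class is Kähler if and only if it satisfies (a), (b) and (c).*
2. *If a split class $J=H-\sum a_jE_j$ satisfies (a), (b) and (c), then*
$$J_c=H-c\sum a_jE_j$$
*is Kähler, where $c=2/3$ for $k=3$ and $c=1/2$ for $k=2,4$. No invariance of $X$ or $J$ is required.*

Section 3.5 shows that part 1 fails without invariance, and that $2/3$ cannot be increased in general.

## 2.2 Two special fibers at a time

Let $J$ be split and satisfy (a), (b) and (c). Call a curve *horizontal* if it is not contained in a fiber over $T^2$. Two consequences are immediate.

- **(i)** $J$ is non-negative on every curve in a fiber. For special fibers, this is Lemma 1 and (c). A curve in any other fiber can be moved into a special one.
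- **(ii)** $J$ is non-negative on the strict transform in $\hat A$ of $\{s\}\times T^2$, for every $s\in\hat T^4$. Indeed, its image in $X$ is a $C_b$ or lies in an exceptional divisor.

Let $J_0$ be the class on $\hat T^4\times T^2$ obtained by subtracting from $H$ the divisor with support functions $\psi_x(u_1,u_2,0)$. On a common toric refinement of $\hat A$ and $\hat T^4\times T^2$,
$$J=J_0-\sum_{z\text{ special}}V_z.\tag{2.1}$$
Here $V_z$ lies over $z$ and has the support functions $\psi_x(u_1,u_2,u_3)-\psi_x(u_1,u_2,0)$. By Lemma 1 it is effective, so it is non-negative on horizontal curves.

We need a finite group $\Gamma$ acting on $T^2$ alone. It is either $\langle\sigma\rangle$, in which case $X$ and $J$ are assumed invariant, or a rotation group fixing all special points. The latter is $\mathbb Z_3$ for $k=3$ and $\{\pm1\}$ for $k=2,4$. In all cases $T^2/\Gamma=\mathbb P^1$.

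**Lemma 3.** *Let $Z$ be the union of two $\Gamma$-orbits of special points. Then $J_Z=J_0-\sum_{z\in Z}V_z$ is non-negative on every horizontal curve.*

*Proof.* Let $A_Z\to A$ be the modification which equals $\hat A$ near the fibers over $Z$, and $\hat T^4\times T^2$ elsewhere. The class $J_Z$ lives on $A_Z$ and is ample relative to $A$, so $A_Z$ is projective.

The group $\Gamma$ acts on $A_Z$ and preserves $J_Z$. An element fixing $z\in Z$ acts there through the torus of the patch, and an exchange of two points of $Z$ is covered by the invariance assumption. Hence $J_Z$ descends to $Y=A_Z/\Gamma$.

Choose a coordinate $w$ on $T^2/\Gamma$ in which the two orbits are $0$ and $\infty$. Over $w\neq0,\infty$ we have $Y=\hat T^4\times\mathbb C^*$, and $\mathbb C^*$ acts by rescaling $w$.

This action extends to $Y$. Near $z\in Z$, write $w^{\pm1}=\zeta^n$, where $n$ is the order of the stabilizer of $z$ in $\Gamma$. The local coordinate $\zeta$ differs from the flat coordinate by a unit, and this does not change monomial ideals. So $A_Z$ is locally toric in $(z^1,z^2,\zeta)$, and $Y$ is locally toric in $(z^1,z^2,w^{\pm1})$. Rescaling $w$ is part of the local torus action. The birational action on $Y$ is therefore holomorphic everywhere, hence algebraic.

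An invariant curve in $Y$ either lies over $0$ or $\infty$, or is the closure of some $\{s\}\times\mathbb C^*$. In the first case $J_Z=J$ near the curve, and (i) applies. In the second case, $J_Z=J+\sum_{z\notin Z}V_z$ is non-negative on it by (ii). By the degeneration principle, $J_Z$ is nef. ∎

*Proof of Theorem 2.* We first prove nefness.

For part 1, take $\Gamma=\langle\sigma\rangle$. Then $Z$ contains all special points, so $J_Z=J$. By Lemma 3 and (i), $J$ is nef.

For part 2, note first that $H$ is ample on $A$. We have $r>0$ by (b). By (c) and $a_j\ge0$, the class $H_4$ is big, and a big class on an abelian surface is ample.

Take $\Gamma$ to be the rotation group, and average Lemma 3 over all pairs among the $m=3$ or $4$ special points. Each point occurs with frequency $2/m=c$. By (2.1),
$$\big(cJ+(1-c)J_0\big)\cdot C\ge0$$
for every horizontal curve $C$. If $C$ is not in an exceptional divisor, then $H\cdot C\ge J_0\cdot C$, so $J_c=cJ+(1-c)H$ is non-negative on $C$. On curves in fibers or in exceptional divisors, both $J$ and $H$ are non-negative. Thus $J_c$ is nef.

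It remains to pass from nef to Kähler. For large $N$, the class $J'=J+NH$ and its rescaling $J'_c$ are ample by Lemma 1. Conditions (a), (b) and (c) are open, so $J-\epsilon J'$ satisfies them for small $\epsilon>0$. Applying the above to this class writes $J$ in part 1, and $J_c$ in part 2, as a nef class plus an ample class. ∎

## 2.3 The $D$-divisors

**Proposition 4.** *Assume (a). Then (c) is equivalent to the following two conditions together:*

- **(c1)** *$J|_S$ is Kähler on the general fiber.*
- **(c2)** *$J\cdot C>0$ for every smooth rational curve $C$ of self-intersection $-1$ or $0$ in a surface $D_z$.*

*Proof.* Conditions (a) and (c) make $J$ ample on a special fiber, hence on the general fiber. They also imply (c2).

Conversely, put $D=D_z$. The fiber containing $D$ is a multiple of $D+\sum g_jE_j$, with all $g_j>0$. Adjunction gives $K_D\equiv-\Delta$, where $\Delta=\sum g_jE_j|_D$. By Kleiman's criterion, it suffices to show that $J\cdot R>0$ for a generator $R$ of each extremal ray of the closed Mori cone of $D$.

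If $K_D\cdot R<0$, the ray is spanned by a curve as in (c2), by the cone theorem for surfaces. The case $D=\mathbb P^2$ does not occur, since $dz^1\wedge d\bar z^1$ and $dz^2\wedge d\bar z^2$ give independent classes. If $R$ is negative on a component of $\Delta$, the ray is spanned by that component, and (a) applies.

Otherwise, $R$ is orthogonal to every component of $\Delta$. Let $\mathbb Z_n$ be the stabilizer of $z$. The cones describing $D\setminus\Delta$ are spanned by $e_3$ and by rays in the face $u_3=0$. They also belong to the fans of $(S\times T^2)/\mathbb Z_k$. Hence $D\setminus\Delta$ is an open subset of $S/\mathbb Z_n$.

Take a common resolution of $D$ and $S/\mathbb Z_n$ which is an isomorphism over this open set. The pull-back of $R$ is orthogonal to all curves over $\Delta$, including those contracted in $S/\mathbb Z_n$. So it is the pull-back of a non-zero pseudo-effective class $R'$ on $S/\mathbb Z_n$. The pull-backs of $J|_D$ and of the class induced by $J|_S$ differ by a divisor over $\Delta$. Therefore $J\cdot R=J|_S\cdot R'$, which is positive by (c1). ∎

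Condition (c1) is the usual one on a K3 or abelian surface. When $D_z$ is rational, (c2) is a lattice condition: one imposes $J\cdot\delta>0$ for all $\delta\in\mathrm{Pic}\,D_z$ with
$$\delta^2\in\{-1,0\},\qquad K_{D_z}\cdot\delta=-2-\delta^2,\qquad H\cdot\delta>0.\tag{2.2}$$
Indeed, (a) and (c1) make $H_4$ ample, so $K_{D_z}-\delta$ is not effective, and $\delta$ is effective by Riemann–Roch. Curves with $H\cdot\delta=0$ are already covered by (a).

**Example A: $\mathbb Z_{6-I}$ on $G_2^2\times SU(3)$.** With the divisors of [1], write
$$J=H_4+\rho R_3-\sum_\gamma\alpha_\gamma E_{1,\gamma}-\sum_{\mu,\gamma}\beta_{\mu\gamma}E_{2,\mu,\gamma}-\sum_\nu t_\nu E_{3,\nu},$$
where $\gamma=1,2,3$, $\mu=1,\dots,5$ and $\nu=1,\dots,6$. The involution $\sigma=I_6$ exchanges $\gamma=2$ and $\gamma=3$, which leaves 23 of the 29 moduli.

The Mori generators of the patches give
$$2\alpha_\gamma>\beta_{1\gamma},\qquad 2\beta_{1\gamma}>\alpha_\gamma+t_1,\qquad t_\nu>0,\qquad \beta_{\mu\gamma}>0\quad(\mu\ge2).$$
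The edge sections of $E_{3,1}=\mathbb F_0$ have intersection $1$ with $R_3$ and with each $E_{2,1,\gamma}$, and $-2$ with $E_{3,1}$. A curve $C_b$ through $\mathbb Z_3$ fixed points meets $R_3$ and three divisors $E_{2,\mu,\gamma}$ once each. These curves give
$$\rho+2t_1>\sum_\gamma\beta_{1\gamma},\qquad \rho>\sum_\gamma\beta_{\mu\gamma}\quad(\mu\ge2).$$
The other edge sections and the general $C_b$ only give $\rho>0$.

The Kähler cone of the orientifold is cut out by these inequalities, by (c1) on the Kummer surface $S$, and by the classes (2.2) in the rank 14 lattices of $D_{3,1}$ and $D_{3,2}$. For instance, each elliptic curve $\mathcal E\subset T^4$ through the origin gives a $(-1)$-curve in $D_{3,\gamma}$, and hence
$$\tfrac16\,H_4\cdot\mathcal E>\alpha_\gamma+\beta_{\mu\gamma}+t_\nu.$$
Here $\mu$ and $\nu$ label the non-zero $\mathbb Z_3$ and $\mathbb Z_2$ fixed points on $\mathcal E$.

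**Example B: the symmetric resolution of $\mathbb Z_2\times\mathbb Z_2$.** Write $J=\sum r_iR_i-\sum t_{i\alpha,j\beta}E_{i\alpha,j\beta}$. Each $D_z$ is $\mathbb P^1\times\mathbb P^1$, and both rulings are classes of edge curves. So (c) follows from (a), and the conditions reduce to the finite system
$$t_{i\alpha,j\beta}<t_{i\alpha,l\gamma}+t_{j\beta,l\gamma},\qquad r_i>\sum_\alpha t_{i\alpha,j\beta},\qquad \{i,j,l\}=\{1,2,3\}.$$
These are the curves used in [2, Section 6.3]. Theorem 2 proves that no further curve matters on the 35-dimensional $\sigma$-invariant subspace. For arbitrary values of the 51 moduli satisfying the system, halving the $t$'s gives a Kähler class.

## 2.4 Effective and rigid divisors

The same action controls divisors. For an irreducible curve $C\subset S$, let $F_C\subset X$ be the strict transform of the image of $C\times T^2$.

**Corollary 5.** *Suppose that $X$ is projective and $\sigma$ lifts to it. The cone of invariant effective divisor classes is generated by the $F_C$ and by the divisors $F+\sigma F$, with $F$ a component of a special fiber. Every component of a rigid invariant effective divisor is an $F_C$ or lies in a special fiber.*

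*Proof.* The proof of Lemma 3 gives a $\mathbb C^*$-action on $\hat A/\sigma$. The group $G$ fixes $w=0$ and $w=\infty$, so it acts on $w$ by rotations and commutes with this action. Hence $\mathbb C^*$ acts on $X/\sigma$. Its invariant prime divisors are the images of those listed, and the degeneration principle gives the first claim.

Any other prime divisor on $X/\sigma$ moves under the action. If it is horizontal, its pull-back to $X$ is reduced, since the fixed locus of $\sigma$ lies in fibers. Otherwise its preimage consists of non-special fibers. In both cases the reduced preimage moves, so it cannot be part of a rigid divisor. ∎

## 2.5 Literature

The closest earlier result is in [2], where Mori generators for resolutions of $\mathbb Z_2\times\mathbb Z_2$ are obtained by an algorithm modelled on the local computation. In [6], the moduli of resolved orbifolds are constrained by positivity of the volumes of curves and divisors. The issue settled by Theorem 2 is which curves suffice. Exact nef cones are known for fiber products such as Schoen's threefold [7]. The cone conjecture for unresolved finite quotients is studied in [8]; that conjecture concerns fundamental domains and does not identify the walls. Positivity criteria based on a torus action, with separate data for the special fibers, are familiar from varieties of complexity one [9].

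[6] S. Groot Nibbelink et al., *Heterotic Z6-II MSSM Orbifolds in Blowup*, arXiv:0901.3059; M. Blaszczyk et al., *Heterotic MSSM on a Resolved Orbifold*, arXiv:1007.0203.

[7] A. Grassi, D. R. Morrison, *Automorphisms and the Kähler cone of certain Calabi–Yau manifolds*, Duke Math. J. 71 (1993); C. Gachet, H.-Y. Lin, L. Wang, *Nef cones of fiber products and an application to the cone conjecture*, arXiv:2210.02779.

[8] C. Gachet, *Well-clipped cones under finite quotients and applications to the cone conjecture*, arXiv:2504.01753.

[9] L. Petersen, H. Süß, *Torus invariant divisors*, Israel J. Math. 182 (2011).

# Chapter 3. The $\mathbb Z_3$ orientifold

For $T^6/\mathbb Z_3$, the involution $I_6$ differs from $\sigma$ and keeps all nine untwisted moduli. In this chapter, I determine its Kähler cone with the reduction theory of Hermitian forms.

## 3.1 The walls

Let $\mathcal O=\mathbb Z[\omega]$ with $\omega=e^{2\pi i/3}$, and let $\varpi=\sqrt{-3}$. The torus lattice $\Lambda$ is a free $\mathcal O$-module of rank three. The 27 fixed points $p/\varpi$ are labelled by $p\in\Lambda/\varpi\Lambda=\mathbb F_3^3$, and each is replaced by $E_p=\mathbb P^2$.

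A primitive covector $\xi:\Lambda\to\mathcal O$ defines a fibration $X\to T^2/\mathbb Z_3$. As in [1], its fiber class satisfies
$$R_\xi\sim3D_{\xi,c}+\sum_{\xi(p)=c}E_p,\qquad c\in\mathbb F_3.\tag{3.1}$$
Identify inherited classes with Hermitian forms $h$ on $\Lambda\otimes\mathbb R$, normalized so that $R_\xi$ corresponds to $|\xi|^2$. Write $J=h-\sum a_pE_p$. It is $I_6$-invariant exactly when $a_p=a_{-p}$, which leaves $9+14=23$ moduli.

For primitive $v\in\Lambda$, the elliptic curve through the fixed point $p$ in the direction $v$ contains the fixed points $p$ and $p\pm v$. It gives a rational curve $L_{v,p}\subset X$ with
$$J\cdot L_{v,p}=h(v)-a_p-a_{p+v}-a_{p-v}.$$
A line in $E_p$ has degree $3a_p$.

**Theorem 6.** *An $I_6$-invariant class is nef if and only if*
$$a_p\ge0,\qquad h(v)\ge a_p+a_{p+v}+a_{p-v}\tag{3.2}$$
*for all $p$ and all primitive $v$. It is Kähler if and only if all these inequalities are strict. Each of them defines a facet of the invariant nef cone.*

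The inequalities are clearly necessary. For sufficiency, we write $J$ as an effective sum of divisors on which it is nef.

## 3.2 Restriction to the divisors

**Lemma 7.** *Any class satisfying (3.2), invariant or not, is nef on every $E_p$ and every $D_{\xi,c}$.*

*Proof.* The claim for $E_p$ is clear. Note that $h$ is positive semi-definite by (3.2). The surface $D=D_{\xi,c}$ is the resolved $\mathbb Z_3$-quotient of an abelian surface. It has nine exceptional $(-3)$-curves $e_p$, and (3.1) gives $K_D\equiv-\frac13\sum e_p$.

Let $R$ generate an extremal ray of its closed Mori cone. If $R\cdot e_p<0$, the ray is spanned by $e_p$, and $J\cdot e_p\ge0$. If $R\cdot e_p=0$ for all $p$, then $J\cdot R=h\cdot R\ge0$.

Otherwise $K_D\cdot R<0$, so the ray is spanned by a $(-1)$-curve $C$, with $C\cdot\sum e_p=3$. Its preimage is a cyclic triple cover of $\mathbb P^1$ branched in at most three points. An abelian surface contains no rational curve, so the cover has genus one. Its image is an elliptic curve through a fixed point. Hence $C$ is some $L_{v,p}$, and $J\cdot C\ge0$. ∎

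## 3.3 Reduction of Hermitian forms

A positive definite Hermitian form on $\Lambda^*$ is *perfect* if the forms $|\xi|^2$, with $\xi$ running over its minimal vectors, span all Hermitian forms on $\Lambda$. I use two published facts [10].

- Every positive definite $h$ can be written as $\sum\lambda_\xi|\xi|^2$ with $\lambda_\xi\ge0$, where $\xi$ runs over the minimal vectors of one perfect form.
- Over $\mathcal O$ in rank three, there are exactly two perfect forms up to scaling and $GL_3(\mathcal O)$.

To exhibit the two forms, consider the lattices
$$L_1=\{x\in\mathcal O^3:x_1\equiv x_2\equiv x_3\bmod\varpi\},\qquad L_2=\{u\in\mathcal O^3:u_1+u_2+u_3\equiv0\bmod\varpi\}$$
with the standard Hermitian norm. They are dual under the bilinear pairing $(u,x)=\varpi^{-1}\sum u_ix_i$. Both are stable under conjugation, and $\varpi L_2\subset L_1\subset L_2$. Up to units, their minimal vectors are, respectively,
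$$\mathcal X=\{\varpi e_i\}\cup\{(1,\omega^l,\omega^m)\},\qquad \mathcal U=\{e_i-\omega^le_j:i<j\}.$$
Both lattices are perfect, as one sees by a Fourier transform in the exponents. They are inequivalent, since $|\mathcal X|=12$ and $|\mathcal U|=9$.

The set $\mathcal X$ splits into four orthogonal *frames*: the $\varpi e_i$, and the three sets on which $l+m$ is constant modulo 3. For $x,x'\in\mathcal X$ and $u,u'\in\mathcal U$, substitution gives:

- **(F1)** $|(u,x)|^2\in\{0,1\}$, and for each $x$ exactly three $u$ give $0$.
- **(F2)** $|(u',\varpi\bar u)|^2$ is $4$ if $u'=u$, and $1$ otherwise.
- **(F3)** $|(\bar x,x')|^2$ is $3$ if $x'=x$, is $0$ for the other two members of the frame of $x$, and is $1$ otherwise.
- **(F4)** $\sum_{u\in\mathcal U}|(u,y)|^2=2|y|^2$, and $\sum_{x\in f}|(y,x)|^2=|y|^2$ for every frame $f$.

Finally, in either lattice $L$, non-proportional minimal vectors give distinct directions in $L/\varpi L$. For if $y\equiv y'$, the three non-zero vectors $y-\omega^ly'\in\varpi L$ have average norm twice the minimum, whereas non-zero vectors of $\varpi L$ have norm at least three times the minimum.

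## 3.4 Writing the class as an effective sum

**Lemma 8.** *Suppose that $h$ is positive definite, $a_p=a_{-p}$, and (3.2) holds. Then there are finitely many weights $\mu_{\xi,c}\ge0$ with*
$$h=\sum_{\xi,c}\mu_{\xi,c}|\xi|^2,\qquad m(p):=\sum_\xi\mu_{\xi,\xi(p)}\ge a_p\quad\text{for all }p.$$

*Proof.* For a sum $\sum\lambda_\xi|\xi|^2$, put
$$W=\sum_\xi\lambda_\xi,\qquad n(p)=\sum_{\xi(p)\ne0}\lambda_\xi,$$
where $\xi(p)$ is taken in $\mathbb F_3$. Given $0\le w\le1$, the *centered weights* are $\mu_{\xi,0}=w\lambda_\xi$ and $\mu_{\xi,\pm1}=(1-w)\lambda_\xi/2$. They give $m(0)=wW$ and
$$m(p)=w\big(W-n(p)\big)+\tfrac12(1-w)\,n(p)\ \ge\ \tfrac12\big(n(p)-wW\big).\tag{3.3}$$
The difference between the two sides of the inequality is $\frac32w(W-n(p))$. We treat the two perfect forms in turn.

**Case I: $\Lambda=L_1$ and $h=\sum_{u\in\mathcal U}\lambda_u|(u,\cdot)|^2$.**

The vectors of $\mathcal X$ account for twelve of the thirteen directions in $\mathbb F_3^3$. By (F1) and (F2), all the vectors $\varpi\bar u$ lie in the remaining direction $\pm q$, and none of the nine covectors vanishes at $q$. Let $\lambda=\min\lambda_u$. If $x\in\mathcal X$ represents $\pm p$, then $h(x)=n(p)$. Also $h(\varpi\bar u)=W+3\lambda_u$. So (3.2) gives
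$$a_0+2a_p\le n(p)\quad(p\ne0,\pm q),\qquad a_0+2a_q\le W+3\lambda.\tag{3.4}$$

By (F4), $\frac16\sum_u|(u,\cdot)|^2$ is the average of the twelve forms $|(\bar x,\cdot)|^2$. All twelve covectors $(\bar x,\cdot)$ vanish at $q$. By (F3), exactly three of them vanish at any $p\ne0,\pm q$.

For $0\le\kappa\le6\lambda$, lower each $\lambda_u$ by $\kappa/6$. Compensate by giving each of these twelve covectors the weight $\kappa/12$, placed at $c=0$. The lowered sum has total weight $W-3\kappa/2$, and $n(p)$ is replaced by $n(p)-\kappa$ for $p\ne0,\pm q$.

Give the lowered sum the centered weights whose value at the origin is $a'=\max(a_0-\kappa,0)$. This is possible, because $a_0-\kappa\le n(p)-\kappa\le W-3\kappa/2$. Altogether $m(0)\ge a_0$, and
$$m(\pm q)=\frac W2+\frac\kappa4-\frac{a'}2,\qquad m(p)\ge\frac{n(p)}2-\frac\kappa4-\frac{a'}2\quad(p\ne0,\pm q).\tag{3.5}$$
At $\kappa=6\lambda$ we have $m(q)\ge a_q$ by (3.4). Choose the smallest $\kappa$ with $m(q)\ge a_q$.

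If $\kappa\le2a_0$, then $\kappa/2+a'\le a_0$. So $m(p)\ge(n(p)-a_0)/2\ge a_p$.

If $\kappa>2a_0$, then $a'=0$, and minimality gives $a_q=W/2+\kappa/4$. Each of the nine covectors vanishes at exactly one of $p$, $p+q$, $p-q$, so
$$n(p)+n(p+q)+n(p-q)=2W.$$
The lines joining $p$ to $\pm q$ give $a_p+a_q\le n(p\mp q)$. The line through $q$ in the direction $p$ gives $n(p)\ge a_q\ge W/2$. Hence
$$a_p\le W-\frac{n(p)}2-a_q=\frac{W-n(p)}2-\frac\kappa4\le\frac{n(p)}2-\frac\kappa4\le m(p).$$

**Case II: $\Lambda=L_2$ and $h=\sum_{x\in\mathcal X}\lambda_x|(\cdot,x)|^2$.**

Subtract from the three weights in each frame $f$ their minimum, and let $\ell'_f$ be the total which remains in $f$. By (F4), the subtracted weight can be redistributed among the frames without changing $h$ or $W$. So the frame totals $\ell_f$ may be any numbers with
$$\ell_f\ge\ell'_f,\qquad\sum_f\ell_f=W.\tag{3.6}$$

For each such choice, $h(u)=n(u)$ for $u\in\mathcal U$ by (F1). Thus $a_0+2a_u\le n(u)\le W$. Use the centered weights with $w=a_0/W$. By (3.3), they satisfy $m\ge a$ at the origin and in the nine directions given by $\mathcal U$.

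By (F3), the vectors $\bar x$ with $x\in f$ reduce to a direction $\pm d_f$, at which exactly the three covectors of $f$ vanish. These are the four remaining directions, since at $u\in\mathcal U$ exactly one covector of each frame vanishes, by (F1) and (F4). All four lie in one plane of $\mathbb F_3^3$, the kernel of $(\cdot,\varpi\bar u)$.

Put $a_f=a_{d_f}$. For $x\in f$ of minimal weight, (F3) gives $h(\bar x)=W-\ell'_f$. Apply (3.2) in the direction $\bar x$, first to the line through the origin and then to a parallel line in the plane. The latter contains one point from each of the other three directions. We obtain
$$a_0+2a_f\le W-\ell'_f,\qquad\sum_{f'\ne f}a_{f'}\le W.\tag{3.7}$$
Summing the second inequality over $f$ gives $\sum_fa_f\le4W/3$.

Since $n(d_f)=W-\ell_f$, the equality in (3.3) shows that $m(d_f)\ge a_f$ is equivalent to
$$(1-3w)\,\ell_f\le W-a_0-2a_f.$$
If $w\ge1/3$, this follows from (3.7). If $w<1/3$, it asks for $\ell_f\le U_f$, where
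$$U_f=\frac{W-a_0-2a_f}{1-3w}.$$
By (3.7), $U_f\ge\ell'_f$. Since $a_0<W/3$,
$$(1-3w)\sum_fU_f\ \ge\ \tfrac43W-4a_0\ \ge\ W-3a_0=(1-3w)W.$$
Thus $\sum\ell'_f\le W\le\sum U_f$, and (3.6) has a solution with all $\ell_f\le U_f$. ∎

*Proof of Theorem 6.* Assume (3.2). Since nefness is a closed condition, we may add a small positive definite form to $h$. Lemma 8 and (3.1) then give
$$J=3\sum_{\xi,c}\mu_{\xi,c}D_{\xi,c}+\sum_p\big(m(p)-a_p\big)E_p,$$
with non-negative coefficients. A curve contained in none of these divisors has non-negative degree. The other curves are covered by Lemma 7. So $J$ is nef.

If all the inequalities are strict, then $h(v)\ge3\min a_p>0$ for all non-zero $v\in\Lambda$. By Minkowski's theorem, $h$ is positive definite. Near such a class only finitely many inequalities matter, so $J$ is interior to the invariant nef cone. That cone contains an ample class, so $J$ is ample.

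To see the facet of $L_{v,p}$, choose a basis of $\Lambda$ beginning with $v$, and take $h=|y_1|^2+2|y_2|^2+2|y_3|^2$. Put $a=1/3$ on $\pm(p+\mathbb F_3v)$ and $a=1/4$ elsewhere. Only the inequalities for $L_{v,p}$ and its $I_6$-image are equalities, and these coincide on invariant classes. For the facet $a_p=0$, use the same $h$, with $a_{\pm p}=0$ and $a=1/4$ elsewhere. ∎

## 3.5 Non-invariant classes

Suppose that an arbitrary class satisfies (3.2). Then so does the class with the symmetrized coefficients $(a_p+a_{-p})/2$, and Lemma 8 gives $m(p)\ge a_p/2$. By the argument above, $h-\frac12\sum a_pE_p$ is nef. So (3.2) determines the full 36-dimensional cone up to a factor of two in the blow-up moduli. I have not been able to decide whether it determines it exactly.

**Example C: sharpness of Theorem 2.** Take $\Lambda=\mathcal O^3$ and $h=|y_1|^2+|y_2|^2+|y_3|^2$. Put $a_p=1$ for $p=0,\pm(1,0,1)$, and $a_p=0$ otherwise. Each special fiber over the third torus contains just one of these points, and each $C_b$ passes through at most one. Since $h(v)\ge1$, conditions (a), (b) and (c) hold with weak inequalities, the last by the proof of Lemma 7. They become strict after adding a small split Kähler class. However,
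$$J_c\cdot L_{(1,0,1),0}=2-3c.$$
So the constant $2/3$ in Theorem 2 is optimal, and part 1 needs its invariance hypothesis.

## 3.6 Literature

The cohomology, cubic form and several projective models of this threefold are worked out in [11], where the 27 curves $L_{v,p}$ along the coordinate directions appear. The surface $D_{\xi,c}$ and its infinitely many $(-1)$-curves are an example studied by Totaro [12], and Lemma 7 is essentially known from that example. Bauer and Schulz [13] showed that elliptic curves compute the one-point Seshadri constants on the corresponding abelian surface. Proving nefness through an effective decomposition is a standard device. The new step is Lemma 8.

[10] M. Dutour Sikirić, H. Gangl, P. E. Gunnells, J. Hanke, A. Schürmann, D. Yasaki, *On the cohomology of linear groups over imaginary quadratic fields*, J. Pure Appl. Algebra 220 (2016), arXiv:1307.1165. See Section 2 for the reduction theory of Voronoi, Koecher and Ash, and the table for $N=3$, $D=-3$.

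[11] S. A. Filippini, A. Garbagnati, *A rigid Calabi–Yau 3-fold*, arXiv:1102.1854.

[12] B. Totaro, *The cone conjecture for Calabi–Yau pairs in dimension 2*, Duke Math. J. 154 (2010).

[13] T. Bauer, C. Schulz, *Seshadri constants on the self-product of an elliptic curve*, arXiv:0806.4488.
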